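\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Sinfty}{\Sigma^{\infty}}
\newcommand{\Oinfty}{\Omega^{\infty}}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[Integral Dyer--Lashof operations]{Integral Dyer--Lashof operations and the maps between dual Brown--Gitler spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


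\begin{abstract}
Let $T(n)$ be the dual Brown--Gitler spectrum whose mod 2 homology is the free unstable module $G(n)$. Kuhn has shown that the Dyer--Lashof operations on $\Ext_A^{*,*}(G(\star),M)$ come from maps $T(n+r)\ra T(n)$ that factor through the $\Z/2$-transfer. His theorem determines these maps, and the relations among them, only modulo higher Adams filtration.

We remove this indeterminacy. There is a canonical choice of these maps, and there are canonical lifts of the Steenrod operations, for which Adem and Nishida relations hold exactly, with explicit integer coefficients. From this we obtain a presentation of the whole category of maps between the spectra $T(n)$, and a normal form for every such map.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $A$ be the mod 2 Steenrod algebra, and take all homology with mod 2 coefficients. The free unstable right $A$--module $G(n)$ on a class $\iota_n$ of degree $n$ is the homology of a finite spectrum $T(n)$, dual to a Brown--Gitler spectrum \cite{bg}. We have $T(0)=S$ and $T(2k+1)=\Sigma T(2k)$, and $T(n)$ is 2--torsion for $n\geq 2$.

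By work of Kuhn and McCarty \cite{km}, the groups $\Ext_A^{s,s}(G(\star),M)$ carry Dyer--Lashof operations. These are given by Yoneda product with classes
$$Q(n,r)\in \Ext_A^{1,1}(G(n+r),G(n)).$$
Kuhn identified these classes and realized them by maps of spectra. To state his result, let $P_0=\Sinfty\RP^\infty_+$, with homology basis $t_j$, and let $tr:P_0\ra S$ be the transfer. Define $q(n,r):G(n+r)\ra G(n)\otimes H_*(P_0)$ by sending $\iota_{n+r}$ to $\sum_j\iota_n\chi(Sq^j)\otimes t_{r+j}$.

\begin{thm}[{\cite[Thms.~1.4 and 1.9]{kuhn}}]\label{kuhn thm}
There are maps $f:T(n+r)\ra T(n)\sm P_0$ with $f_*=q(n,r)$. For any such $f$, the composite $s(n,r)=(1\sm tr)\circ f$ is detected by $Q(n,r)$.
\end{thm}

Any map of positive Adams filtration may be added to $f$. So $s(n,r)$ is ambiguous, and the theorem gives Adem and Nishida relations on $[T(\star),X]$ only modulo higher filtration. The effect of the choice is left open in \cite[Rem.~1.12]{kuhn}, and again in \cite{bbkl}. The choice does matter: Example \ref{choice ex} exhibits two choices with inequivalent fibers.

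One would like to know whether there is a best choice, which relations then hold exactly, and whether there are any further maps or relations. We answer these questions for all $n$ and $r$.

\subsection{Canonical operations and exact relations}

Write $T_n(X)=[T(n),X]$, with $T_n=0$ for $n<0$. A map $T(m)\ra T(n)$ is the same thing as a natural operation $T_n\ra T_m$. We write all operations on the left, so that $Sq^kx$ means what is written $xSq^k$ in \cite{kuhn}. Operations with a negative superscript are zero. Let $\binom uw=0$ unless $0\leq w\leq u$, and put
$$\langle u,w\rangle=\binom{u-1}{w}+2\binom{u-1}{w-1}.$$

\begin{thm}\label{main thm}
For $n,r\geq0$ and $0\leq k\leq n$ there are canonical maps
$$Q^r:T(n+r)\ra T(n)\qquad\text{and}\qquad Sq^k:T(n-k)\ra T(n)$$
with the following properties.

\noindent{\bf (a)} The map $Sq^k$ sends $\iota_{n-k}$ to $Sq^k\iota_n$ in homology. The map $Q^r$ equals $(1\sm tr)\circ f$ for some $f$ with $f_*=q(n,r)$.

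\noindent{\bf (b)} For every spectrum $X$, the following relations hold on $T_n(X)$.
\begin{align}
&Sq^0=1,\qquad Sq^k=0\ \text{ if }2k>n,\qquad Q^r=0\ \text{ if }r<n-1.\tag{R1}\\
&Sq^bSq^a=\sum_c\langle b-c,a-2c\rangle\, Sq^cSq^{a+b-c}\quad\text{if }0<a<2b.\tag{R2}\\
&Q^aQ^b=\sum_i\langle i-b,2i-a\rangle\, Q^{a+b-i}Q^i\quad\text{if }a>2b\geq0.\tag{R3}\\
&Sq^kQ^r=\sum_i\binom{r-k}{k-2i}Q^{r-k+i}Sq^i.\tag{R4}\\
&Q^kSq^k=2\ \text{ if }n\in\{2k,2k+1\},\qquad Q^{k-1}Sq^k=0\ \text{ if }n=2k.\tag{R5}
\end{align}

\noindent{\bf (c)} There is a natural surjection from $T_*(X)$ to the indecomposables of $H_*(\Oinfty X)$ which carries these operations to the classical Dyer--Lashof and Steenrod operations.
\end{thm}

The maps are characterized in Proposition \ref{operations prop}. Modulo 2, (R2)--(R4) are the usual Adem and Nishida relations, but the integer coefficients are needed. For example, $Sq^1Sq^1=2Sq^2$ is nonzero as a map $T(2)\ra T(4)$. The first relation in (R5) lifts the formula $Q^kSq^k=h_0$ of \cite[Thm.~1.7]{kuhn}.

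\subsection{All maps between the spectra $T(n)$}

A sequence $I=(i_1,\dots,i_s)$ of nonnegative integers is \emph{admissible} if $i_h\leq 2i_{h+1}$ for all $h$. Let $Q^I=Q^{i_1}\cdots Q^{i_s}$ and $e(I)=i_1-i_2-\dots-i_s$, with $e(\emptyset)=\infty$. A sequence $J=(j_1,\dots,j_l)$ of positive integers is \emph{$n$--admissible} if $2j_1\leq n$ and $j_h\geq 2j_{h+1}$ for all $h$. Let $Sq^J=Sq^{j_l}\cdots Sq^{j_1}$ and $|J|=\sum j_h$, and set $j_1=0$ if $J$ is empty. The classes $Sq^J\iota_n$, with $J$ $n$--admissible, are a basis of $G(n)$ (see \cite[Ch.~2]{schwartz}).

\begin{defn}
Let $I$ be admissible and let $J$ be $n$--admissible. The word $Q^ISq^J$, acting on degree $n$, is \emph{ordinary} if $e(I)\geq n-|J|$. It is \emph{exceptional} if $e(I)=n-|J|-1$ and $2j_1<n$. In either case it is called \emph{basic}. The \emph{length} of a word is its number of letters $Q$.
\end{defn}

\begin{thm}\label{presentation thm}
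{\bf (a)} The maps $Q^r$ and $Sq^k$ generate the full subcategory of the stable homotopy category on the spectra $T(n)$, as a $\Z$--linear category. All relations among them follow from {\rm (R1)--(R5)}.

\noindent{\bf (b)} Unless $m=n\leq1$, each map $T(m)\ra T(n)$ is the sum of a unique set of basic words.
\end{thm}

In the two excluded cases the group of maps is $\Z$.

\begin{cor}\label{adams cor}
The basic words of length $s$ from degree $n$ to degree $m$ give a basis of $\Ext_A^{s,s}(G(m),G(n))$, and this group survives unchanged to $E_\infty$ in the Adams spectral sequence. A map $T(m)\ra T(n)$ has Adams filtration at least $s$ if and only if it factors through the iterated transfer $T(n)\sm P_0^{\sm s}\ra T(n)$.
\end{cor}

\subsection{Method and earlier work}

Goerss, Lannes and Morel \cite{glm} proved that, for even $n$, the group $T_n(X)$ is the degree $n$ part of the Dieudonn\'e module of $H_*(\Oinfty X)$. See also \cite{goerss}. For even $m$, the order of $[T(m),T(n)]$ can already be read off from their theorem and the classical description of $H_*(\Oinfty\Sinfty Z)$. The relation between Adams filtration and Dyer--Lashof length is due to Lannes and Zarati \cite{lz,lannes}.

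The total Steenrod and Dyer--Lashof operations are ring homomorphisms, so they act on the Witt covectors that make up the Dieudonn\'e module. We show that the power series forms of the Adem relations \cite{bm,steiner,bj}, and of the Nishida relations, then hold over $\Z$. The tool is the logarithm of a covector, as in Fontaine's work \cite{fontaine}.

In odd degrees the Dieudonn\'e module is only a quotient of $T_n(X)$, and it does not see $Q^{n-1}$ at all. To reach all degrees we use the Mahowald cofibration sequences \cite{cmm}, together with a detection result, Proposition \ref{detection prop}. Theorem \ref{kuhn thm} is used in the proof of Theorem \ref{main thm}(a). We work only at the prime 2, and only in the homotopy category.

\subsection{Organization of the rest of the paper}

Background is collected in \S\ref{background sec}. In \S\ref{dieudonne sec} we construct operations on Dieudonn\'e modules. These are lifted to $T_*(X)$ in \S\ref{geometric sec}, where parts (b) and (c) of Theorem \ref{main thm} are proved. The remaining statements are proved in \S\ref{presentation sec}, and \S\ref{examples sec} has examples.

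\section{Algebraic background}\label{background sec}

\subsection{Witt covectors}

For a commutative ring $B$, let $CW(B)$ be the group of sequences $a=(a_0,a_1,\dots)$ in $B$ with almost all terms zero, under Witt addition at the prime 2. Thus the covectors of \emph{size} at most $l$, meaning that $a_i=0$ for $i\geq l$, form the group of Witt vectors of length $l$, with the coordinates in reverse order. On this subgroup $a_{l-1}$ is additive. Every coordinate is additive modulo products of coordinates. If $B$ is torsion free, then
$$\lambda(a)=\sum_i a_i^{2^i}/2^i\in B[1/2]$$
is additive. If $B$ is a $\Z/2$--algebra, then $Va=(a_1,a_2,\dots)$ and $Fa=(a_0^2,a_1^2,\dots)$ are additive, and $FV=VF=2$.

\begin{lem}\label{lambda lem}
Let $\tilde B$ be torsion free and let $B=\tilde B/2$. Then $\lambda$ induces a homomorphism $CW(B)\ra\tilde B[1/2]/2\tilde B$. It is injective if $B$ is reduced.
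\end{lem}

\begin{proof}
If $x\equiv y \pmod 2$, then $x^{2^i}\equiv y^{2^i}\pmod{2^{i+1}}$, so the map is well defined. If $a_l$ is the last nonzero coordinate of $a$, then $2^l\lambda(a)$ lies in $\tilde B$ and reduces to $a_l^{2^l}$.
\end{proof}

For $r\geq0$, let $CW^{(r)}(B)$ consist of the covectors $b$ with $b_i=0$ unless $2^i$ divides $r$. For such $b$, put
$$t^r\cdot b=(t^rb_0,\,t^{r/2}b_1,\,t^{r/4}b_2,\dots)\in CW(B[[t]]).$$
This is additive in $b$, since the Witt addition polynomials are weighted homogeneous. In the torsion free case, $\lambda(t^r\cdot b)=t^r\lambda(b)$.

\begin{lem}\label{expansion lem}
Each $a\in CW(B[[t]])$ is uniquely a $t$--adically convergent sum $\sum_{r\geq0}t^r\cdot a^{(r)}$, with the $a^{(r)}\in CW^{(r)}(B)$ of bounded size. The map $a\mapsto a^{(r)}$ is additive and natural in $B$.
\end{lem}

\begin{proof}
Suppose that $a$ has size at most $l$ and that $a_{l-1}=\sum_jc_jt^j$. Subtracting $\sum_jt^{2^{l-1}j}\cdot(0,\dots,0,c_j)$ lowers the size, so existence follows by induction. In an expansion of zero by covectors of size at most $l$, the additivity of coordinate $l-1$ shows that they all have size at most $l-1$. This gives uniqueness, and the last assertion follows.
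\end{proof}

We also use the classical multiplicative version. Let $B$ be a $\Z_{(2)}$--algebra and let $E(z)=\exp(\sum_i z^{2^i}/2^i)$ be the Artin--Hasse series. Each $\gamma\in1+tB[[t]]$ is uniquely a product $\prod_{r\geq1}E(c_rt^r)$. The assignment
$$\gamma\mapsto\gamma^{(r)}=(c_r,c_{r/2},c_{r/4},\dots)\in CW^{(r)}(B)$$
is a natural homomorphism. If $B$ is torsion free, then $\log\gamma=\sum_r\lambda(\gamma^{(r)})t^r$.

\subsection{Dieudonn\'e modules}

Given a spectrum $X$, let $H$ be the homology of the base component $\Oinfty_0X$. For $n>0$, let $D_n(X)$ be the group of $x\in CW(H)$ such that $x_i\in H_{n/2^i}$ for all $i$ and $\Delta x=x\otimes1+1\otimes x$ in $CW(H\otimes H)$. Let $D_0(X)=\pi_0(X)$, with $V=1$ and $F=2$, and let $D_n=0$ for $n<0$.

We use the following standard facts, in positive degrees \cite{schoeller,goerss}.
\begin{itemize}
\item $D_*$ is an exact functor of the Hopf algebra $H$.
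\item The kernel of $V$ is the module of primitives of $H$. In particular $2D_n=0$ for odd $n$.
\item The map $x\mapsto x_0$ identifies $D_*/FD_*$ with the indecomposables of $H$.
\item The coordinate $x_{i+1}$ is the Verschiebung of $x_i$, that is, $x_{i+1}=Sq^{n/2^{i+1}}x_i$.
\end{itemize}
Let $\Ind(X)$ be the indecomposables of $H_*(\Oinfty X)$. Sending $g\in\pi_0(X)$ to $[g]-1$ extends the map $D_*(X)\ra\Ind(X)$ to degree zero. Composing with stabilization gives $D_*(X)\ra H_*(X)$.

A spectrum is \emph{spacelike} if it is a retract of a suspension spectrum.

\begin{thm}[\cite{glm}, {\cite[\S 11]{goerss}}]\label{glm thm}
The spectra $T(n)$ are spacelike. There are natural surjections $T_n(X)\ra D_n(X)$, lifting the maps $f\mapsto f_*(\iota_n)$, which are isomorphisms for even $n$.
\end{thm}

For even $n$ we take $T(n)$ to be the spectrum representing $D_n$, so that $T_n=D_n$. For odd $n$ we then have $T_n(X)=D_{n-1}(\Sigma^{-1}X)$.

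\subsection{Total operations}

Throughout, $O$ stands for either $Sq$ or $Q$, and $O(t)=\sum_kO^kt^k$. On $H_*(\Oinfty X)$, the Cartan formulae say that $O(t)$ is a ring homomorphism commuting with the coproduct. Let $R=\Z[[s,t]][s^{-1},t^{-1}]$. The following identities hold on $H_*(\Oinfty X)$:
\begin{align}
Sq(t^2)\,Sq\bigl(s(s+t)\bigr)&=Sq(s^2)\,Sq\bigl(t(s+t)\bigr),\label{adem Sq}\\
Q(t)\,Q\bigl(s(s+t)/t\bigr)&=Q(s)\,Q\bigl(t(s+t)/s\bigr),\label{adem Q}\\
Sq(s)\,Q(t)&=Q\bigl(t(1+st)\bigr)\,Sq\bigl(s^2t/(1+st)\bigr).\label{nishida}
\end{align}
The first is the Bullett--Macdonald identity \cite{bm}, and the second is its analogue for Dyer--Lashof operations \cite{steiner,bj}. The third is obtained by summing the Nishida relations \cite[I.1]{clm}. When applied to a given class, each side is, in each degree, a finite sum with coefficients in $R$.

\section{Operations on Dieudonn\'e modules}\label{dieudonne sec}

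\begin{defn}
For $x\in D_n(X)$ with $n>0$, apply $O(t):H\ra H[[t]]$ to each coordinate of $x$, and define $O^kx$ by the expansion of Lemma \ref{expansion lem}:
$$O(t)x=\sum_kt^k\cdot O^kx.$$
For $g\in D_0(X)$, let $Sq^0g=g$, $Q^0g=2g$, and $Sq^kg=0$ for $k>0$. For $r>0$, let $Q^rg=\gamma_g^{(r)}$, where $\gamma_g=[-2g]\,Q(t)[g]\in1+tH[[t]]$.
\end{defn}

The covectors $O^kx$ are homogeneous, because the expansion respects the grading in which $O(t)$ has degree zero. They are primitive, because $O(t)$ commutes with $\Delta$ and the expansion is natural and additive. Similarly $Q^rg$ is primitive, because $\gamma_g$ is grouplike. So we have natural homomorphisms $Sq^k:D_n\ra D_{n-k}$ and $Q^r:D_n\ra D_{n+r}$. Let $\nu(k)$ be the exponent of 2 in $k$.

\begin{prop}\label{D prop}
{\bf (a)} $VO^{2k}=O^kV$ and $O^{2k}F=FO^k$. If $k>0$, then $2^{\nu(k)+1}O^k=0$.

\noindent{\bf (b)} The map $D_*(X)\ra\Ind(X)$, and the inclusion of the primitives of $H$ in $D_*(X)$, commute with the operations.

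\noindent{\bf (c)} On $D_n$ we have $Sq^0=1$, $Sq^k=0$ for $2k>n$, $Q^r=0$ for $r<n$, and $Q^n=F$. If $n$ is even, then $Sq^{n/2}=V$.

\noindent{\bf (d)} The identities \eqref{adem Sq}--\eqref{nishida} hold on $D_*(X)$, as identities with coefficients in $R$.
\end{prop}

\begin{proof}
(a) For $k>0$, the covector $O^kx$ has size at most $\nu(k)+1$. It is therefore killed by $V^{\nu(k)+1}$, and so by $2^{\nu(k)+1}$. In positive degrees the other claims follow from the uniqueness of expansions: $F$ and $V$ commute with ring homomorphisms, $F(t^k\cdot b)=t^{2k}\cdot Fb$, and $V(t^{2k}\cdot b)=t^k\cdot Vb$. In degree zero, $VQ^{2r}g=Q^rg$ by definition, and so $Q^{2r}Fg=FVQ^{2r}g=FQ^rg$.

(b) The zeroth coordinate is additive modulo decomposables, and is additive on covectors of size one. In degree zero, the zeroth coordinate of $\gamma_g^{(r)}$ is congruent to $Q^r[g]$ modulo decomposables.

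For (c) and (d), let $x\in D_n(X)$. We may assume that $H$ is a polynomial algebra. Indeed, if $n=0$ we may take $X=S$. If $n>0$, the counit $\Sinfty\Oinfty_0X\ra X$ induces a surjection of Hopf algebras, hence a surjection on $D_n$. In both cases the homology is polynomial \cite[I.4]{clm}.

Let $\tilde H$ be the graded polynomial algebra over $\Z_{(2)}$ on the same generators. By Lemma \ref{lambda lem}, $\lambda$ embeds $D_d(X)$ in $\tilde H_d[1/2]/2\tilde H_d$ for $d>0$. For $n>0$, the class of $\sum_k\lambda(O^kx)t^k$ can be computed as $\sum_i y_i^{2^i}/2^i$, where $y_i\in\tilde H[[t]]$ is any lift of $O(t)x_i$.

(c) The case $n=0$ is clear, so let $n>0$. We have $Q(t)x_i\in t^{n/2^i}(x_i^2+tH[[t]])$. Choosing lifts of the same form shows that $\sum_r\lambda(Q^rx)t^r$ begins with $\lambda(Fx)t^n$. Likewise $Sq(t)x_i$ is a polynomial of degree at most $n/2^{i+1}$, with constant term $x_i$, and with $x_{i+1}$ as the coefficient of $t^{n/2^{i+1}}$. So $\sum_k\lambda(Sq^kx)t^k$ has degree at most $n/2$ and constant term $\lambda(x)$, and the coefficient of $t^{n/2}$ is $\lambda(Vx)$.

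(d) Lift $O(t)$ to a ring homomorphism $\tilde O(t):\tilde H\ra\tilde H[[t]]$, by lifting the coefficients of its values on the generators homogeneously, with zero lifted to zero. Then $\tilde{Sq}(t)$ lowers degrees by at most half. For $n>0$ we have
\begin{equation}\label{log formula}
\tilde O(t)\lambda(x)\equiv\sum_k\lambda(O^kx)t^k\pmod{2\tilde H[[t]]}.
\end{equation}
The two sides of any one of our identities, formed with the lifted operations, are ring homomorphisms
$$f_1,f_2:\tilde H\ra\prod_d\tilde H_d\otimes R.$$
They agree modulo 2, since the identity holds in $H$. As in Lemma \ref{lambda lem}, it follows that $f_1\lambda(x)\equiv f_2\lambda(x)$ modulo $2\prod_d\tilde H_d\otimes R$. Applying \eqref{log formula} twice identifies these two elements with the images under $\lambda$ of the two sides of the identity on $x$. Since $R$ is torsion free, $\lambda\otimes R$ is injective. This proves (d) for $n>0$.

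For $n=0$, take $X=S$ and $x=1$. Adjoin to $\tilde H$ a unit $u$ lifting $[1]$. Put $\tilde{Sq}(t)u=u$ and $\tilde Q(t)u=u^2\tilde\gamma$, where $\tilde\gamma$ is a homogeneous lift of $\gamma_1$ obtained by lifting its Artin--Hasse factors. Let $\lambda(x)$ be a formal symbol $\log u$. If $f(u)=u^e\delta$, with $\delta-1$ concentrated in positive degrees, put $f(\log u)=e\log u+\log\delta$. Then \eqref{log formula} holds for $x$ as well. We have $f_1(u)=f_2(u)(1+2y)$ with $y$ concentrated in positive degrees, and $\log(1+2y)$ is divisible by 2 because $2^j/j\in2\Z_{(2)}$ for all $j\geq 1$. The argument now finishes as before.
\end{proof}

Homology suspension kills decomposables and has primitive image. So it defines a natural map
$$\sigma:D_n(X)\ra\Ind_n(X)\ra D_{n+1}(\Sigma X),$$
with $\sigma F=0$ and $V\sigma=0$. The classical operations commute with homology suspension. By Proposition \ref{D prop}(b), $\sigma$ therefore commutes with all the operations $O^k$.

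\section{Geometric realization}\label{geometric sec}

\subsection{Dieudonn\'e modules of spacelike spectra}

Let $Y$ be a finite, $0$--connected, spacelike spectrum. Choose a homogeneous basis $\{y\}$ of $H_*(Y)$ and lifts $\tilde y\in D_*(Y)$. We also allow $Y=S$, with $\tilde y=1$.

\begin{lem}\label{basis lem}
The map $F$ is injective on $D_*(Y)$. For $m>0$, each element of $D_m(Y)$ is the sum of a unique set of elements $Q^I\tilde y$ with $I$ admissible and $e(I)\geq|y|$.
\end{lem}

\begin{proof}
We claim that $H_*(\Oinfty_0Y)$ is polynomial, and that the $Q^I\tilde y$ of positive degree with $e(I)>|y|$ give a basis of its indecomposables. For $Y=S$, and for $Y=\Sinfty Z$ with the standard lifts, this is \cite[I.4]{clm}. Other lifts differ by terms of higher weight in $H_*(\Oinfty\Sinfty Z)$, and $Q^r$ doubles weight, so any lifts will do. If $Y\vee Y'=\Sinfty Z$, apply this to lifts chosen in each summand separately. This proves the claim.

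Hence $F$ is injective, and each $F^jD_*/F^{j+1}D_*$ is, in positive degrees, a $\Z/2$--vector space with basis $F^j$ of these elements. By Proposition \ref{D prop}(c), the elements so obtained with $j>0$ are exactly the $Q^I\tilde y$ with $I$ admissible and $e(I)=|y|$. The filtration by powers of $F$ is finite in each positive degree, and the lemma follows.
\end{proof}

\begin{cor}\label{basis cor}
Let $Y$, $Y'$ and $Y''$ be finite, $0$--connected and spacelike.

\noindent{\bf (a)} The map $\sigma:D_m(Y)\ra D_{m+1}(\Sigma Y)$ is onto, with kernel the image of $F$. In particular it is injective for odd $m$.

\noindent{\bf (b)} If a cofibration sequence $Y'\ra Y\ra Y''$ induces a short exact sequence in homology, then it induces one on $D_m$.
\end{cor}

\begin{proof}
For (a), use the lifts $\sigma\tilde y$ for $\Sigma Y$. For (b), choose lifts for $Y'$, and extend their images to a set of lifts for $Y$. The additional elements map to a set of lifts for $Y''$, and the others map to zero.
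\end{proof}

\subsection{The Mahowald sequences}

For $n\geq1$, let $p:T(2n)\ra\Sigma^2T(2n-2)$ be the map representing $\sigma^2$. It is nonzero on $\iota_{2n}$.

\begin{lem}\label{mahowald lem}
There is a unique cofibration sequence
$$\Sigma T(2n-2)\xra{\phi}T(n)\xra{v}T(2n)\xra{p}\Sigma^2T(2n-2)$$
such that $v$ represents $V$ if $n$ is even, and $\phi$ represents $F$ if $n$ is odd.
\end{lem}

\begin{proof}
For $n=1$ this is the sequence $S^1\xra{2}S^1\ra\Sinfty\RP^2\ra S^2$. Let $n\geq2$, and note that a self map of $T(n)$ which is nonzero on $\iota_n$ is an equivalence.

By \cite{cmm}, there is a cofibration sequence $T(n)\ra T(2n)\xra{p'}\Sigma^2T(2n-2)$ realizing the Mahowald short exact sequence of $A$--modules. By Corollary \ref{basis cor}(b), $p=p'\circ a$ for a self map $a$ of $T(2n)$, and $a$ is nonzero on $\iota_{2n}$. So the fiber of $p$ is equivalent to $T(n)$. We obtain a sequence of the required shape, unique up to an automorphism of $T(n)$, and it remains to normalize it.

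Let $n$ be even. Since $V\sigma^2=0$, the map $V:T(n)\ra T(2n)$ equals $v\circ a$ for some $a$. This $a$ is unique by Corollary \ref{basis cor}(b). It is an equivalence because $V=Sq^n$ is nonzero in homology.

Let $n$ be odd. Then $\Sigma^{-1}\phi$ is an element $c\in D_{2n-2}(T(n-1))$ with $\sigma^2c=0$. By Corollary \ref{basis cor}(a), $c=a\circ F$ for a unique self map $a$ of $T(n-1)$. Since $\sigma^2F=0$, we also have $F=g\circ c$ for some $g$. Thus $F=g\circ a\circ F$. The injectivity of $F$ on $D_*(T(n-1))$ gives $g\circ a=1$, so $a$ is an equivalence.
\end{proof}

We obtain natural exact sequences
\begin{equation}\label{les}
D_{2n-2}(\Sigma^{-2}X)\xra{\sigma^2}D_{2n}(X)\xra{v}T_n(X)\xra{\phi}D_{2n-2}(\Sigma^{-1}X)\xra{\sigma^2}D_{2n}(\Sigma X).
\end{equation}
For $n=0$ we put $T(-2)=*$, $v=1$ and $\phi=0$. Write $1_n\in T_n(T(n))$ for the identity map.

\begin{lem}\label{odd lem}
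Let $k$ be odd.

\noindent{\bf (a)} If $z\in D_*(X)$ has odd degree, then $O^kz$ is in the image of $\sigma^2$.

\noindent{\bf (b)} $O^k\phi=0$, where $O^k$ acts on $D_*(\Sigma^{-1}X)$.
\end{lem}

\begin{proof}
Let $d$ be odd. The surjection of Theorem \ref{glm thm} in degree $d$ is $f\mapsto f_*\theta'$ for some $\theta'\in D_d(T(d))$. This element is in the image of $\sigma$, by Corollary \ref{basis cor}(a) if $d>1$, and trivially if $d=1$. Hence $\sigma$ maps onto $D_d(X)$ for all $X$. For (a), write $z=\sigma z'$. Then $O^kz'$ has odd degree, so it is also in the image of $\sigma$.

Next, $\sigma\phi(1_n)\in D_{2n-1}(T(n))$ is killed by $\sigma$, so it is zero by Corollary \ref{basis cor}(a). Thus $\sigma\phi=0$. It follows that $\sigma$ is injective on $D_d(X)$ for all $X$ and odd $d$. Indeed, if $x=\sigma y$ and $\sigma x=0$, then $y$ is in the image of $\phi$ by \eqref{les}, so $x=0$. For (b), the image of $O^k\phi$ lies in odd degree, and $\sigma O^k\phi=O^k\sigma\phi=0$.
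\end{proof}

\begin{lem}\label{pi lem}
A natural operation $T_n\ra D_m$ which vanishes on the image of $v$ is zero. There is a unique natural map $\pi:T_n\ra D_n$ with $\pi v=V$. It lifts $f\mapsto f_*(\iota_n)$, and it is the identity for even $n$.
\end{lem}

\begin{proof}
The case $n=0$ is trivial. For $n>0$, Corollary \ref{basis cor}(b) says that $v_*:D_m(T(n))\ra D_m(T(2n))$ is injective, with image the kernel of $p_*$. Injectivity gives the first statement. Since $V\sigma^2=0$, we have $V1_{2n}=v_*\theta_n$ for a unique $\theta_n\in D_n(T(n))$. Put $\pi(f)=f_*\theta_n$. The element $\theta_n$ lifts $\iota_n$, because $V1_{2n}$ lifts $Sq^n\iota_{2n}=v_*\iota_n$. For even $n$, we have $v=V$ and so $\theta_n=1_n$.
\end{proof}

\subsection{Detecting maps}

Put $\theta_n=\pi(1_n)$, and take the elements $Sq^J\theta_n$ as the lifts in Lemma \ref{basis lem}. We find that, for $m>0$, each element of $D_m(T(n))$ is the sum of a unique set of elements $w\theta_n$, with $w$ an ordinary word.

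\begin{prop}\label{detection prop}
Let $m>0$ and $z\in D_{2m}(T(n))$.

\noindent{\bf (a)} $Vz$ is a sum of distinct elements $Q^ISq^J\theta_n$, with $Q^ISq^J$ ordinary and $2j_1=n$.

\noindent{\bf (b)} If $Vz=0$, then $vz=0$.

\noindent{\bf (c)} An element of $T_m(T(n))$ which is killed by both $\pi$ and $\phi$ is zero.
\end{prop}

\begin{proof}
Consider an ordinary word $Q^ISq^J$ from degree $n$ to degree $2m$.

Suppose that all its superscripts are even. Then $n$ is even, and Proposition \ref{D prop} gives
$$VQ^ISq^J\theta_n=Q^{I/2}Sq^{J/2}Sq^{n/2}\theta_n,$$
where the last operation is omitted if $n=0$. The word on the right is ordinary, it has $2j_1=n$, and it determines $I$ and $J$.

Suppose instead that some superscript is odd, and consider the leftmost such letter. Its output has even degree, so its input has odd degree. By Lemma \ref{odd lem}(a), its output is in the image of $\sigma^2$. The remaining letters commute with $\sigma^2$. So $Q^ISq^J\theta_n$ is in the image of $\sigma^2$, and is killed by both $V$ and $v$.

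Writing $z$ as a sum of distinct elements $w\theta_n$ now proves (a). If $Vz=0$, the uniqueness of such sums shows that no word of the first kind occurs in $z$. This proves (b). Finally, an element killed by $\phi$ has the form $vz$, and $\pi vz=Vz$. So (b) implies (c).
\end{proof}

Part (c) also holds for $m=0$, where $\pi$ is the identity. By Yoneda's lemma, \emph{a natural operation $T_n\ra T_m$ is determined by its composites with $\pi$ and $\phi$.}

\begin{prop}\label{operations prop}
There are unique natural operations $Sq^k:T_n\ra T_{n-k}$ and $Q^r:T_n\ra T_{n+r}$ such that
$$\pi O^k=O^k\pi\qquad\text{and}\qquad\phi O^k=O^{2k}\phi.$$
Here the operations on the right are those of \S\ref{dieudonne sec}, on $D_*(X)$ and $D_*(\Sigma^{-1}X)$ respectively. Moreover $O^kv=vO^{2k}$.
\end{prop}

\begin{proof}
Let $m$ be the target degree. Since $O^{2k}$ commutes with $\sigma^2$, the maps $T(2m)\ra T(2n)$ and $\Sigma^2T(2m-2)\ra\Sigma^2T(2n-2)$ that represent it commute with $p$. They therefore extend to a map between the cofibration sequences of Lemma \ref{mahowald lem}. This gives $O^k:T(m)\ra T(n)$ with $O^kv=vO^{2k}$ and $\phi O^k=O^{2k}\phi$, as operations. Then
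$$\pi O^kv=VO^{2k}=O^kV=O^k\pi v,$$
so $\pi O^k=O^k\pi$ by Lemma \ref{pi lem}. Uniqueness follows from Proposition \ref{detection prop}(c).
\end{proof}

These are the maps of Theorem \ref{main thm}. By Lemma \ref{pi lem} and Proposition \ref{D prop}(b), $Sq^k$ has the stated effect in homology. Also $Q^r$ is zero in homology, since stabilization kills Dyer--Lashof operations.

\subsection{Proof of Theorem \ref{main thm}(b) and (c)}

We check each relation after composing with $\pi$ and with $\phi$. Relation (R1) follows at once from Proposition \ref{D prop}(c), applied in degrees $n$ and $2n-2$.

Next we show that, for $n\geq1$,
\begin{equation}\label{v and phi}
Sq^n=v:T_{2n}\ra T_n\qquad\text{and}\qquad Q^{n-1}=\phi:T_n\ra T_{2n-1}.
\end{equation}
For the first, $\pi Sq^n=V=\pi v$. Also $\phi Sq^n=Sq^{2n}\phi=0=\phi v$, since $Sq^{2n}$ vanishes on $D_{4n-2}$. For the second, $\pi Q^{n-1}=Q^{n-1}\pi=0$, and $\pi\phi=0$ by Lemma \ref{pi lem}. Also $\phi Q^{n-1}=Q^{2n-2}\phi=F\phi$, which is $\phi\phi$ because $2n-1$ is odd.

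The second relation in (R5) now reads $\phi v=0$. The first, for $n=2k$, reads $FV=2$. For $n=2k+1$, we have $\pi Q^kSq^k=0=2\pi$, and $\phi Q^kSq^k=Q^{2k}Sq^{2k}\phi=FV\phi=2\phi$. This proves (R5).

We claim that $2^{\nu(k)+1}O^k=0$ on $T_n$ for $k>0$. This holds after composing with $\pi$, by Proposition \ref{D prop}(a). So we must show that $2^{\nu(k)+1}O^{2k}\phi=0$. If $n$ is odd, then $O^{2k}\phi=O^{2k}F=FO^k$ on $D_{n-1}(\Sigma^{-1}X)$, and Proposition \ref{D prop}(a) applies again. If $n$ is even and positive, then $2\phi=FV\phi=FSq^{n-1}\phi=0$ by Lemma \ref{odd lem}(b). If $n=0$, then $\phi=0$.

If $\alpha\equiv\beta\pmod2$ in $R$, then $\alpha^k\equiv\beta^k\pmod{2^{\nu(k)+1}}$ for $k>0$. By the claim, $O(\alpha)=O(\beta)$ on $T_*$. Let $\psi:R\ra R$ be the substitution $s\mapsto s^2$, $t\mapsto t^2$. Then $\psi\alpha\equiv\alpha^2\pmod 2$, so Lemma \ref{odd lem}(b) gives
\begin{equation}\label{transport}
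\phi\,O(\psi\alpha)=\phi\,O(\alpha^2)=\sum_k\alpha^{2k}O^{2k}\phi=O(\alpha)\,\phi.
\end{equation}
Let $\rho$ be the difference of the two sides of one of \eqref{adem Sq}--\eqref{nishida}, acting on $T_n$. By Proposition \ref{D prop}(d), $\pi\rho=0$. By the same proposition and \eqref{transport}, $\psi(\phi\rho)=0$. The map $\psi$ is a split injection of abelian groups, so $\phi\rho=0$. Since $R$ is torsion free, Proposition \ref{detection prop}(c) gives $\rho=0$. Thus all three identities hold on $T_*(X)$.

It remains to extract coefficients. Take the part of \eqref{adem Sq}, or of \eqref{adem Q}, in which the two superscripts have sum $N$. Set $t=1$ and $\tau=s(1+s)$. We obtain
\begin{align*}
\sum_aSq^{N-a}Sq^a\,\tau^a&=\sum_cSq^cSq^{N-c}\,s^{2c}(1+s)^{N-c},\\
\sum_bQ^{N-b}Q^b\,\tau^b&=\sum_iQ^{N-i}Q^i\,s^{N-2i}(1+s)^i.
\end{align*}
Multiply these by $\tau^{-a-1}d\tau$ and $\tau^{-b-1}d\tau$ respectively, where $d\tau=(1+2s)\,ds$, and take residues at $s=0$. For $u\geq1$, the number $\langle u,w\rangle$ is the coefficient of $s^w$ in $(1+s)^{u-1}(1+2s)$. So we get (R2) and (R3). For $k\leq r$, relation (R4) is the coefficient of $s^kt^r$ in \eqref{nishida}. For $k>r$, its left side vanishes by (R1). This proves (b).

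For (c), use the composite of $\pi$ with $D_*(X)\ra\Ind(X)$. It commutes with the operations, and we need only see that $\pi$ is onto for odd $n$. Each element of $D_n(T(n))$ is a sum of elements $w\theta_n=\pi(w1_n)$. In particular the element $\theta'$ in the proof of Lemma \ref{odd lem} is $\pi(a)$ for some $a$. The surjection $f\mapsto f_*\theta'$ is then $f\mapsto\pi(f\circ a)$. \qed

\section{Proofs of Theorem \ref{main thm}(a), Theorem \ref{presentation thm} and Corollary \ref{adams cor}}\label{presentation sec}

\subsection{The extension classes}

We use the following facts from \cite[\S2]{kuhn}, which rest on \cite{km}. The Steenrod and Dyer--Lashof operations on $\Ext_A^{*,*}(G(\star),M)$ satisfy (R1)--(R4) modulo 2, and commute with the suspension maps induced by $G(n+1)\ra\Sigma G(n)$. If $M$ is unstable, then $\bigoplus_s\Ext_A^{s,s}(G(\star),M)$ is generated by $M$ under Dyer--Lashof operations \cite[Thm.~2.8, Lem.~2.13]{kuhn}. If $M$ also vanishes above degree $m$, then \cite[Cor.~2.14]{kuhn} shows that $\Ext_A^{1,1}(G(m),M)$ has basis
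\begin{equation}\label{ext basis}
\{Q^jy\ :\ j+|y|=m,\ j\geq|y|-1\},
\end{equation}
where $y$ runs through a basis of $M$.

\begin{lem}\label{ext lem}
The map $Q^r:T(n+r)\ra T(n)$ is detected by $Q(n,r)$.
\end{lem}

\begin{proof}
Let $\delta(n,r)\in\Ext_A^{1,1}(G(n+r),G(n))$ be the difference of the class of $Q^r$ and $Q(n,r)$. For $r<n-1$ both classes are zero. For $r=n-1$ both are the Mahowald extension, by \eqref{v and phi} and \cite[Prop.~1.6(a)]{kuhn}. So let $r\geq n$.

Suppose first that $n$ and $r$ are even. The map $Q^r=F:T(2r)\ra T(r)$ is the desuspension of $\phi:T(2r+1)\ra T(r+1)$. So $\delta(r,r)=0$ by \cite[Prop.~1.6(b)]{kuhn}. Now let $n\leq r-2$. By \eqref{ext basis}, the double suspension
$$\Ext_A^{1,1}(G(n+r),G(n))\ra\Ext_A^{1,1}(G(n+r+2),\Sigma^2G(n))$$
is injective. Both families of operations commute with $\sigma^2$. So the image of $\delta(n,r)$ is the pushforward of $\delta(n+2,r)$ along $G(n+2)\ra\Sigma^2G(n)$. Downward induction on $n$ gives $\delta(n,r)=0$.

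For general $r\geq n$, relations (R1) and (R4) give
\begin{equation}\label{halving}
Sq^{n+r}Q^{2r}=Q^rSq^n\qquad\text{on degree }2n,
\end{equation}
for both families. Hence the image of $\delta(n,r)$ in $\Ext_A^{1,1}(G(n+r),G(2n))$ is $Sq^{n+r}\delta(2n,2r)=0$. The map to this group is injective by \eqref{ext basis}, because $G(n)\ra G(2n)$ is injective and $n+r\geq2n$.
\end{proof}

Composition of maps is compatible with the Yoneda product. So every class in $\Ext_A^{s,s}(G(m),G(n))$ is a permanent cycle, detecting a sum of words of length $s$. Unless $m=n\leq1$, the group $[T(m),T(n)]$ is a finite 2--group, and its Adams filtration is finite. We conclude that the maps of filtration at least $s$ are the sums of words of length at least $s$. In particular, the maps $Q^r$ and $Sq^k$ generate. By Theorem \ref{kuhn thm}, the same conclusions hold with any choice of the maps $s(n,r)$ in place of the $Q^r$.

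\begin{proof}[Proof of Theorem \ref{main thm}(a)]
If $n\leq1$ and $r=0$, then $Q^0=2$, and we take $f$ to be the inclusion of the bottom cell. In the other cases, choose maps $s(n,r)=(1\sm tr)\circ f(n,r)$ as in Theorem \ref{kuhn thm}. By Lemma \ref{ext lem}, $Q^r-s(n,r)$ has filtration at least 2. It is therefore a sum of composites $a\circ s(n',r')\circ b$ with $b_*=0$. Each of these equals
$$(1\sm tr)\circ(a\sm1)\circ f(n',r')\circ b.$$
Adding the maps $(a\sm1)\circ f(n',r')\circ b$ to $f(n,r)$ does not change its effect in homology, and gives the required $f$.
\end{proof}

\subsection{Basic words}

In a word, we write $\phi$ for a letter $Q^{d-1}$ acting on degree $d$. Removing the first letter of an admissible sequence does not decrease $e$. It follows that the exceptional words ending in degree $2k-1$ are exactly the words $\phi w$, where $w$ is a basic word ending in degree $k$ and having $2j_1<n$. No exceptional word ends in an even degree.

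\begin{lem}\label{spanning lem}
Let $W$ be a nonnegatively graded $\Z/2$--vector space with operations satisfying {\rm (R1)--(R4)} and the second relation of {\rm (R5)}. If $x\in W_n$ and $w$ is a word of length $s$, then $wx$ is a sum of basic words of length $s$ applied to $x$.
\end{lem}

\begin{proof}
Use (R4) to move Steenrod operations to the right. The usual straightening by the Adem relations, together with (R1), reduces us to words $Q^ISq^J$ with $J$ $n$--admissible, $I$ admissible, and $e(I)\geq n-|J|-1$. Such a word fails to be basic only if $e(I)=n-|J|-1$ and $2j_1=n$. We show that it then kills $x$.

Write the word as $\phi^hQ^{I'}Sq^J$, with $h\geq1$ and $Q^{I'}Sq^J$ ordinary, ending in degree $d$. Write $J=(n/2,J')$, with $J'$ empty if $n=0$. In an unstable module, the top operation applied to $Sq^{2J'}x$ is $Sq^Jx$. Repeated use of \eqref{halving} then gives
$$Q^{I'}Sq^Jx=Sq^d\,Q^{2I'}Sq^{2J'}x.$$
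This is killed by $\phi=Q^{d-1}$, by (R5).
\end{proof}

\begin{lem}\label{independence lem}
Unless $m=n\leq1$, distinct sets of basic words have distinct sums in $[T(m),T(n)]$.
\end{lem}

\begin{proof}
If $m=0<n$ there are no basic words. For $m>0$ we use induction on $m$. Suppose that two sets have the same sum, and apply $\pi$. The exceptional words are killed, since $\pi\phi=0$. The ordinary words $w$ are sent to the elements $w\theta_n$. By Lemma \ref{basis lem}, the two sets contain the same ordinary words, and we cancel these.

If $m$ is even, we are done. We are also done if $m=1$. Indeed, an exceptional word would then come from an ordinary word ending in degree 1 and having $2j_1<n$. This forces $I$ to be empty and $|J|=n-1$. A nonempty $J$ has $|J|\leq2j_1-1$, so $J$ is empty and $n=1$, which is excluded.

Let $m=2k-1$ with $k\geq2$. The two remaining sums are $\phi\beta$ and $\phi\beta'$, where $\beta$ and $\beta'$ are sums of sets of basic words ending in degree $k$, all having $2j_1<n$. By \eqref{les}, $\beta=\beta'+vz$ for some $z\in D_{2k}(T(n))$. So
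$$\pi\beta=\pi\beta'+Vz.$$
By Proposition \ref{detection prop}(a), $Vz$ is a sum of distinct elements $w\theta_n$ with $2j_1=n$. None of these occurs in $\pi\beta$ or $\pi\beta'$, so Lemma \ref{basis lem} forces $Vz=0$. Then $vz=0$ by Proposition \ref{detection prop}(b). Thus $\beta=\beta'$, and the two sets agree by induction, since $2\leq k<m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{presentation thm}]
Let $\E(m,n)$ be the group of integer combinations of words from degree $n$ to degree $m$, modulo the consequences of (R1)--(R5). We have seen that $\E(m,n)\ra[T(m),T(n)]$ is well defined and onto. Let $\I^s\subseteq\E(m,n)$ be spanned by the words of length at least $s$. By (R4), it is spanned by those in which all Steenrod operations stand on the right.

By (R1) and (R5), $Q^0$ is 2 on degrees 0 and 1, and is zero on higher degrees. Hence $\E(0,0)$ and $\E(1,1)$ are generated by the identity, and so they map isomorphically to $\Z$.

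In all other cases $\E(m,n)$ is killed by a power of 2. To see this, note that on degree 2 we have $2Sq^1=Q^0Sq^1=0$, and hence $4=2Q^1Sq^1=0$. On a degree $n\geq3$, relation (R5) factors 2 through the degree $\lceil n/2\rceil$. By induction, the identity of every degree $n\geq2$ is killed by a power of 2. Also $\E(0,1)=0$. Finally $\E(1,0)$ is generated by $Q^1$, and the relation $Q^1Q^0=2Q^0Q^1$ from (R3) gives $2Q^1=0$.

A word $Q^{i_1}\cdots Q^{i_s}Sq^{k_l}\cdots Sq^{k_1}$ ending in degree $m$ has at most $m$ letters $Q^i$ with $i>0$. So $\I^s\subseteq2^{s-m}\E(m,n)$ for $s\geq m$, and $\I^s=0$ for large $s$. By (R5), $2\I^s\subseteq\I^{s+1}$. Lemma \ref{spanning lem}, applied to the associated graded of $\E(\star,n)$, shows that $\I^s/\I^{s+1}$ is spanned over $\Z/2$ by the basic words of length $s$. By successive approximation, each element of $\E(m,n)$ is the sum of a set of basic words. Both (a) and (b) now follow from Lemma \ref{independence lem}.
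\end{proof}

\begin{proof}[Proof of Corollary \ref{adams cor}]
If $m=n\leq1$, the only basic word of length $s$ is $(Q^0)^s=2^s$, and the statement is clear. In the other cases, let $b_s$ be the number of basic words of length $s$. Lemma \ref{spanning lem} applies to the $\Ext$ groups, since the second relation of (R5) holds there by Lemma \ref{ext lem}. So
$$\dim E_\infty^{s,s}\leq\dim\Ext_A^{s,s}(G(m),G(n))\leq b_s.$$
By Theorem \ref{presentation thm}(b), $\sum_s\dim E_\infty^{s,s}=\sum_sb_s$. Hence all these inequalities are equalities.

By Theorem \ref{main thm}(a), each word of length at least $s$ factors through the $s$--fold transfer. Conversely, the $s$--fold transfer has Adams filtration at least $s$.
\end{proof}

\section{Examples}\label{examples sec}

\begin{ex}
The basic words from degree 4 to degree 4 are
$$1,\qquad Q^2Sq^2,\qquad Q^2Q^1Sq^1Sq^2,\qquad Q^3Sq^1Sq^2.$$
By (R5), the second and third are 2 and 4. The last two have order 2, since $2Sq^1=0$ on degree 2. As $T(4)=\Sinfty\RP^4$, the stable self maps of $\RP^4$ form the group $\Z/8\oplus\Z/2$. Similarly, (R2) and (R5) show that on degree 4
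$$Sq^1Sq^1=2Sq^2=Q^1Sq^1Sq^2.$$
This is a basic word, so it is nonzero.
\end{ex}

\begin{ex}\label{choice ex}
We show that the fiber $X(n,r)$ of $s(n,r)$ depends on the choice made in Theorem \ref{kuhn thm}. Take $(n,r)=(0,3)$, so that $s(0,3)$ maps $T(3)=\Sigma\Sinfty\RP^2$ to $S$. The basic words are $Q^3$ and $Q^2Q^1$. By the proof of Theorem \ref{main thm}(a), both $Q^3$ and $Q^3+Q^2Q^1$ occur as $s(0,3)$. On degree 0, relations (R3) and (R4) give
$$Sq^1Q^3=2Q^2=Q^1Q^1\neq0\qquad\text{and}\qquad Sq^1(Q^3+Q^2Q^1)=2Q^1Q^1=0.$$
The map $Sq^1:T(2)\ra T(3)$ is the only nonzero map between these spectra. It is therefore the projection onto $S^2$ followed by the inclusion of the bottom cell. So the first choice restricts to $\eta^2$ on the bottom cell, and the second restricts to zero. Thus $\pi_1X(0,3)$ is zero for the canonical choice, and is $\Z/2$ for the other one.
\end{ex}

\end{document}
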